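\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bbm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\labelenumi}{\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\title{A Short Proof of Concentration for Additive Functionals of Markov Processes, with an Application to the Exclusion Process}
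\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two-sided bound of Redig and V\"ollering on the exponential moment of an additive functional of a Feller process. We truncate the exponential before expanding it, which gives an estimate for one small time step, and we make this estimate global by means of a maximal stopping time. No stochastic calculus and no higher moments of martingale increments are needed. We also shorten the proof of their main application, to occupation times in the symmetric exclusion process. There we obtain a Gaussian bound in every dimension, including dimension one.
\end{abstract}
\noindent\textbf{Keywords:} Markov processes, additive functionals, concentration estimates, stopping times, exclusion process

\noindent\textbf{AMS classification:} 60J25, 60J55, 60F10, 60K35

\section{Introduction}
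Deviation bounds for time integrals of a Markov process are usually derived from functional inequalities or resolvent estimates relative to an invariant measure, see e.g.\ \cite{CG}, \cite{Zhu}. Redig and V\"ollering \cite{RV} found a bound which needs no such measure. Their main result \cite[Theorem 2.6]{RV} estimates the exponential moment of $F=\int_0^\infty f_t(X_t)\,dt$ from above and from below, through the action of the generator on the powers of the so-called coupled function difference. Here we give a shorter proof of this theorem and of its main application.

Like the earlier arguments, ours uses the martingale $M_t=\bE_x[F\,|\,\fF_t]-\bE_xF$. In \cite{RV} the conditional moments of all orders of its increments are computed, and $\bE e^{M_t}$ is then differentiated by exchanging a limit with a series and with an expectation. One can instead use the classical exponential martingale of a Markov process \cite[Chapter 4]{EK}, \cite{PR}. This is quick once the exponential of the relevant time-dependent function is known to lie in the domain of the space-time generator, but that is not among the hypotheses of the theorem. Pepin \cite{Pepin} obtains related bounds by identifying the quadratic variation and the jumps of $M$ and applying exponential martingale inequalities.

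Our proof has two steps. The Cauchy--Schwarz inequality and two inequalities for Taylor polynomials control one small time step from a fixed point. We then take a maximal stopping time up to which the desired upper bound holds, and make one more step to see that it is infinite. The lower bound only needs Fatou's lemma. The maximality argument is an instance of the ordering principle of Br\'ezis and Browder \cite{BB}, which is familiar in viability theory, see e.g.\ \cite{Keller}. We combine it with a semicontinuous majorant, as in the proof of the fundamental theorem of calculus in \cite[Theorem 7.21]{Rudin}.

For the exclusion process we start, as \cite{RV} does, from the comparison formula of Ferrari, Galves and Landim \cite{FGL}. The simplification is that a single $\ell^2$ estimate suffices, and that it follows from Young's convolution inequality. This also covers $d=1$, whereas the proof in \cite{RV} is for $d\geq2$. Pointwise gradient estimates for the one-dimensional transition probabilities can be found in \cite{EFX}; we will not need them.

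Section \ref{section:concentration} contains the general theorem and its proof. The exclusion process is the subject of Section \ref{section:exclusion}.

\section{Concentration inequalities}\label{section:concentration}
Throughout, $\bX=(X_t)_{t\geq0}$ is a Feller process with c\`adl\`ag paths in a Polish space $E$, with semigroup $(S_t)$, generator $A$ and augmented canonical filtration $(\fF_t)$. We write $\bE_x$ and $\bE_\mu$ for expectations when the process starts from the point $x$ or the distribution $\mu$. Such a process is strong Markov and quasi-left continuous \cite[Chapter 4]{EK}. The latter means that if stopping times $\tau_n$ increase to $\tau$, then $X_{\tau_n}\to X_\tau$ a.s.\ on $\{\tau<\infty\}$. About the generator we use only that
\begin{align}\label{eq:generator}
Ag(x)=\lim_{\epsilon\downarrow0}\frac{S_\epsilon g(x)-g(x)}{\epsilon},\qquad g\in\dom(A),\ x\in E.
\end{align}
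So the function space on which $A$ acts is irrelevant, and $g$ may be unbounded.

Given a Borel function $(t,x)\mapsto f_t(x)$, we consider
\[ F:=\int_0^\infty f_t(X_t)\,dt. \]
\begin{definition}
The family $(f_t)$ is called regular if there are $\epsilon_0>0$ and a function $r$ on $E$ such that for all $t\geq0$ and $x\in E$:
\begin{enumerate}
\item $\bE_x\int_0^\infty\abs{f_{t+s}(X_s)}\,ds<\infty$;
\item $\sup_{s\leq\epsilon}\abs{f_{t+s}(X_s)}$ has a majorant in $L^2(\bP_x)$ for some $\epsilon>0$;
\item $\bE_x\int_0^\infty\abs{f_{t+\epsilon+s}(X_s)-f_{t+s}(X_s)}\,ds\leq\epsilon\, r(x)$ for $0<\epsilon<\epsilon_0$, and $\bE_x r(X_\epsilon)^2$ stays bounded as $\epsilon\downarrow0$.
\end{enumerate}
\end{definition}
\begin{remark}
This is the case $k=2$ of the $k$-regularity which \cite[Theorem 2.6]{RV} assumes for every $k$. In \cite{RV} the last condition is printed as finiteness for $\epsilon<\epsilon_0$. It is used there, through display (2) of that paper, as a bound uniform in $\epsilon$, and we read it in the same way.
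\end{remark}
\begin{definition}
Let $u_t(x):=\bE_x\int_0^\infty f_{t+s}(X_s)\,ds$. The coupled function difference is $\Phi_t(x,y):=u_t(x)-u_t(y)$. If all powers of $\Phi_t(\cdot,x)$ lie in $\dom(A)$, we put
\[ Q_t(x):=\sum_{k=2}^\infty\frac1{k!}\,A\big(\Phi_t(\cdot,x)^k\big)(x). \]
\end{definition}
For the theorem to make sense this series has to converge, and we suppose that it does, allowing the value $+\infty$. Write $P_n(z):=\sum_{k=2}^n z^k/k!$. For even $n$ we have $P_n\geq0$, since $P_n(z)\geq e^z-1-z$ for $z\leq0$. Hence $Q_t(x)\geq0$ by \eqref{eq:generator}.

The following lemma relates $Q_t(x)$ to a single time step.
\begin{lemma}\label{lemma:step}
Let $(f_t)$ be regular. Fix $t\geq0$ and $x\in E$, suppose that $\Phi_t(\cdot,x)^k\in\dom(A)$ for all $k$, and set
\[ Z_\epsilon:=\int_0^\epsilon f_{t+s}(X_s)\,ds+u_{t+\epsilon}(X_\epsilon)-u_t(x). \]
Then, for every $L\in\bR$,
\[ \limsup_{\epsilon\downarrow0}\frac{\bE_xe^{Z_\epsilon\wedge L}-1}{\epsilon}\;\leq\; Q_t(x)\;\leq\;\liminf_{\epsilon\downarrow0}\frac{\bE_xe^{Z_\epsilon}-1}{\epsilon}, \]
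and the left hand side is never $+\infty$.
\end{lemma}
\begin{proof}
By monotonicity we may take $L\geq1$. Split $Z_\epsilon=D+R$ with $D:=\Phi_t(X_\epsilon,x)$. By \eqref{eq:generator},
\[ \bE_xD^k=\epsilon\gamma_k+o(\epsilon),\qquad \gamma_k:=A\big(\Phi_t(\cdot,x)^k\big)(x). \]
By regularity, $\abs R\leq\epsilon\sup_{s\leq\epsilon}\abs{f_{t+s}(X_s)}+\epsilon\,r(X_\epsilon)$, so $\bE_xR^2=O(\epsilon^2)$.

The function $\psi(z):=e^{z\wedge L}-1-z$ satisfies $\abs{\psi'(z)}\leq e^L\abs z$ for $z\neq L$. Thus $\abs{\psi(Z_\epsilon)-\psi(D)}\leq e^L\abs R(\abs D+\abs R)$. As $\bE_xZ_\epsilon=0$ by the Markov property, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:freeze}
\bE_xe^{Z_\epsilon\wedge L}-1=\bE_x\psi(Z_\epsilon)=\bE_x\psi(D)+O(\epsilon^{3/2}).
\end{align}
For all real $z$ and $n\geq2$ we have
\begin{align*}
\psi(z)&\leq P_n(z)+\frac{e^LL^{n-1}}{(n+1)!}\,z^2 &&\text{if $n$ is even,}\\
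\psi(z)&\geq P_n(z)-\frac eL\,z^{n+1} &&\text{if $n$ is odd.}
\end{align*}
For $z\leq L$ both follow from Taylor's formula. For $z>L$ the first follows from the case $z=L$, because $\psi$ decreases there while the right hand side increases. The second follows from $1+z+P_n(z)\leq ez^n\leq ez^{n+1}/L$.

Insert these bounds into \eqref{eq:freeze}. The upper limit in the lemma is at most $\sum_{k=2}^n\gamma_k/k!+\gamma_2e^LL^{n-1}/(n+1)!$ for even $n$. This is finite and tends to $Q_t(x)$ as $n\to\infty$. The lower limit is at least $\sum_{k=2}^n\gamma_k/k!-e\gamma_{n+1}/L$ for odd $n$. Here we let $L\to\infty$ and then $n\to\infty$.
\end{proof}

We come to the main theorem.
\begin{theorem}[{\cite[Theorem 2.6]{RV}}]\label{thm:main}
Let $(f_t)$ be regular and let $\Phi_t(\cdot,x)^k\in\dom(A)$ for all $t$, $x$ and $k$. Let $\mu,\nu$ be distributions on $E$ with $\bE_\nu F$ finite, and put $c_0:=\int e^{\nu(\Phi_0(x,\cdot))}\,\mu(dx)$. Then
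\[ \log c_0+\int_0^\infty\inf_{x\in E}Q_t(x)\,dt\;\leq\;\log\bE_\mu e^{F-\bE_\nu F}\;\leq\;\log c_0+\int_0^\infty\sup_{x\in E}Q_t(x)\,dt. \]
\end{theorem}
\begin{remark}
Unbounded functions are allowed. For $dX_t=-X_t\,dt+\sqrt2\,dW_t$ and $f_t(x)=x\ind_{t\leq T}$ one finds $Q_t(x)=(1-e^{t-T})^2\ind_{t\leq T}$, so that both inequalities are equalities.
\end{remark}
\begin{proof}
Since $\bE_\mu e^{F-\bE_\nu F}=\int e^{\nu(\Phi_0(x,\cdot))}\,\bE_xe^{F-u_0(x)}\,\mu(dx)$, it is enough to treat $\mu=\nu=\delta_x$, where $c_0=1$. We work under $\bP_x$ and set
\[ M_t:=\int_0^tf_s(X_s)\,ds+u_t(X_t)-u_0(x),\qquad M_\infty:=F-u_0(x). \]
Let $\tau$ be a stopping time. By the strong Markov property, $M_\tau=\bE_x[M_\infty\,|\,\fF_\tau]$. Moreover, on $\{\tau<\infty\}$ the conditional law of $M_{\tau+\epsilon}-M_\tau$ given $\fF_\tau$ is the law of $Z_\epsilon$ in Lemma \ref{lemma:step} for the pair $(\tau,X_\tau)$.

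\medskip\noindent\emph{Lower bound.} We may assume that $\bE_xe^{M_\infty}<\infty$. By Jensen's inequality, $\Psi(t):=\bE_xe^{M_t}$ is nondecreasing, with $1=\Psi(0)\leq\Psi(t)\leq\bE_xe^{M_\infty}$, and the integrand in
\[ \frac{\Psi(t+\epsilon)-\Psi(t)}{\epsilon}=\bE_x\left[e^{M_t}\,\frac{\bE_x[e^{M_{t+\epsilon}-M_t}\,|\,\fF_t]-1}{\epsilon}\right] \]
is nonnegative. Fatou's lemma and Lemma \ref{lemma:step} give $(\log\Psi)'(t)\geq\inf_yQ_t(y)$ for almost every $t$. The increment of a nondecreasing function is at least the integral of its derivative, so the lower bound follows.

\medskip\noindent\emph{Upper bound.} We may assume that $q(t):=\sup_yQ_t(y)$ is integrable. Fix $\delta,K>0$. By the Vitali--Carath\'eodory theorem \cite[Theorem 2.25]{Rudin} there is a lower semicontinuous $h\geq q$ with $\int h\leq\int q+\delta$, and we can arrange that $h>q$ wherever $q$ is finite. Put
\[ Y_t:=\exp\Big(M_t\wedge K-\int_0^th(s)\,ds\Big),\qquad 0\leq t\leq\infty. \]
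It suffices to show that $\bE_xY_\infty\leq1$, for we can then let $K\to\infty$ and $\delta\to0$. Let $\cT$ be the set of stopping times $\tau\leq\infty$ with $\bE_xY_\tau\leq1$. It contains $0$.

First, $\cT$ is closed under increasing limits. Indeed, let $\tau_n\uparrow\tau$ and $\fG:=\bigvee_n\fF_{\tau_n}$. By quasi-left continuity $X_\tau$ is $\fG$-measurable on $\{\tau<\infty\}$, so $M_\tau$ is $\fG$-measurable. Hence $M_{\tau_n}=\bE_x[M_\tau\,|\,\fF_{\tau_n}]\to M_\tau$ a.s., and $\bE_xY_{\tau_n}\to\bE_xY_\tau$ by bounded convergence.

Consequently $\cT$ has a maximal element. Starting from $\tau_0=0$, choose $\tau_{n+1}\geq\tau_n$ in $\cT$ which minimizes $\bE_xe^{-\tau_{n+1}}$ up to an error $2^{-n}$, and let $\tau:=\lim\tau_n\in\cT$. Any $\sigma\geq\tau$ in $\cT$ was a competitor at each stage. So $\bE_xe^{-\sigma}\geq\bE_xe^{-\tau}$, and $\sigma=\tau$ a.s.

Finally we show that $\tau=\infty$. For each pair $(t,y)$ and each $L$, Lemma \ref{lemma:step} and lower semicontinuity give
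\[ \limsup_{\epsilon\downarrow0}\frac{\bE_ye^{Z_\epsilon\wedge L}-1}{\epsilon}<h(t)\leq\liminf_{\epsilon\downarrow0}\frac1\epsilon\int_t^{t+\epsilon}h(s)\,ds, \]
so that $\bE_ye^{Z_\epsilon\wedge L}\leq\exp\int_t^{t+\epsilon}h$ for small $\epsilon$. We apply this with $(t,y,L)=(\tau,X_\tau,K-M_\tau)$. It shows that almost every point of $\{\tau<\infty\}$ with $M_\tau<K$ belongs to
\[ B_m:=\big\{\tau<\infty,\ \bE_x[Y_{\tau+1/m}\,|\,\fF_\tau]\leq Y_\tau\big\}\in\fF_\tau \]
for some integer $m\geq1$. Where $M_\tau\geq K$ this is trivially true, because $h\geq0$. But $\tau+\frac1m\ind_{B_m}$ belongs to $\cT$, so every $B_m$ is a null set by maximality. Thus $\tau=\infty$ a.s., and $\bE_xY_\infty\leq1$.
\end{proof}

\section{Application: Simple symmetric exclusion process}\label{section:exclusion}
Now $E=\{0,1\}^{\bZ^d}$ and
\begin{align}\label{eq:exclusion}
Ag(\eta)=\frac1{2d}\sum_{\{x,y\}}\big(g(\eta^{xy})-g(\eta)\big).
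\end{align}
The sum runs over nearest neighbour bonds, and $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged. For a finite set $\Lambda\subset\bZ^d$ and $\rho:\bZ^d\to[0,1]$ let $H_\Lambda(\rho):=\prod_{z\in\Lambda}\rho(z)$. Put
\[ \alpha(T):=1+\int_0^T(1+t)^{-d/2}\,dt, \]
which is of order $\sqrt T$, $\log T$ or $1$ for $d=1$, $d=2$ or $d\geq3$. The letter $C$ denotes constants which depend only on $d$ and may change from line to line.
\begin{theorem}\label{thm:exclusion}
For every finite nonempty $\Lambda\subset\bZ^d$, every $\eta\in E$, $T>0$ and $\lambda\in\bR$,
\[ \bE_\eta\exp\left(\lambda\int_0^TH_\Lambda(\eta_t)\,dt-\lambda\,\bE_\eta\int_0^TH_\Lambda(\eta_t)\,dt\right)\leq e^{C\lambda^2\abs\Lambda^6T\alpha(T)}. \]
\end{theorem}
\begin{remark}
The exponent in \cite[Theorem 5.1]{RV} is $T\alpha(T)\sum_{k\geq2}(c\lambda\abs\Lambda^3)^k/k!$ with $\lambda>0$. With $c^2=2C$, ours is the first term of that series.
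\end{remark}

\subsection{One gradient estimate: Proof of Theorem \ref{thm:exclusion}}
Let $n:=\abs\Lambda$, and let $\Lambda_t$ be the set of occupied sites at time $t$ when the process starts from $\ind_\Lambda$. We use the self-duality relation $S_tH_\Lambda(\eta)=\bE H_{\Lambda_t}(\eta)$, see \cite[Chapter VIII]{Liggett}. Let $p_t$ be the transition kernel of the rate one simple random walk. With $\nabla_jg(x):=g(x+j)-g(x)$, set $a_t:=\sum_{\abs j=1}\abs{\nabla_jp_t}$. We use the classical bounds
\[ \norm{p_t}_\infty\leq C(1+t)^{-d/2},\qquad\norm{a_t}_1\leq C(1+t)^{-1/2}. \]
From $p_t=p_{t/2}*p_{t/2}$ we get $\norm{a_t}_\infty\leq C(1+t)^{-(d+1)/2}$ and $\abs{\nabla_i\nabla_jp_t}\leq a_{t/2}*a_{t/2}$.

The first lemma is the comparison formula of \cite{FGL}. We include a proof by differentiation.
\begin{lemma}\label{lemma:comparison}
Let $\rho_t:=p_t*\eta$. Then
\[ S_tH_\Lambda(\eta)=H_\Lambda(\rho_t)-\int_0^t\bE\,V(\Lambda_s,\rho_{t-s})\,ds, \]
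where, with the sum running over the bonds contained in $B$,
\[ V(B,\rho):=\frac1{2d}\sum_{\{z,w\}\subset B}\big(\rho(z)-\rho(w)\big)^2H_{B\setminus\{z,w\}}(\rho). \]
\end{lemma}
\begin{proof}
The function $s\mapsto\bE H_{\Lambda_s}(\rho_{t-s})$ equals $H_\Lambda(\rho_t)$ at $s=0$ and $S_tH_\Lambda(\eta)$ at $s=t$. The chain $\Lambda_s$ has bounded rates, so we can differentiate. Write $B=\Lambda_s$ and $\rho=\rho_{t-s}$. The jumps contribute $\frac1{2d}(\rho(w)-\rho(z))H_{B\setminus\{z\}}(\rho)$ for each $z\in B$ and each neighbour $w\notin B$. The heat equation contributes the negative of this for each $z\in B$ and every neighbour $w$. Only the terms with $w\in B$ survive, and pairing $(z,w)$ with $(w,z)$ gives $-V(B,\rho)$.
\end{proof}
Since $V\geq0$, the lemma applied to the configuration $\ind_\Lambda$ and a finite set $B$ also gives the well-known correlation inequality
\[ \bP(B\subset\Lambda_s)\leq H_B(\sigma_s),\qquad\sigma_s:=p_s*\ind_\Lambda. \]
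Let $N(B)$ be the number of bonds contained in $B$. We sum the inequality over the sets $\{v,z,w\}$, where $\{z,w\}$ is a bond, separating the $2d$ bonds which contain $v$ from the others. As $\norm{\sigma_s}_1=n$ and $\norm{\sigma_s}_\infty\leq Cn(1+s)^{-1/2}$, this yields
\begin{align}\label{eq:bonds}
\bE\big[N(\Lambda_s)\ind_{v\in\Lambda_s}\big]\leq(2d+dn)\norm{\sigma_s}_\infty\sigma_s(v)\leq Cn^2(1+s)^{-1/2}\sigma_s(v).
\end{align}
\begin{lemma}\label{lemma:gradient}
For all $\eta\in E$ and $T>0$,
\[ \sum_{\{x,y\}}\left(\int_0^T\abs{S_tH_\Lambda(\eta^{xy})-S_tH_\Lambda(\eta)}\,dt\right)^2\leq Cn^6\alpha(T). \]
\end{lemma}
\begin{proof}
Replacing $\eta$ by $\eta^{xy}$, where $y=x+j$, changes $\rho_t(z)$ by $(\eta(x)-\eta(y))\nabla_jp_t(x-z)$. So $H_\Lambda(\rho_t)$ changes by at most $(\ind_\Lambda*a_t)(x)$. For a bond $\{z,w\}$, the difference $\rho_t(z)-\rho_t(w)$ changes by at most $(a_{t/2}*a_{t/2})(x-z)$, and for both configurations it is bounded in modulus by $\norm{a_t}_1$. Hence $V(B,\rho_t)$ changes by at most $N(B)\sum_{v\in B}\kappa_t(x-v)$, where
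\[ \kappa_t:=2\norm{a_t}_1\,a_{t/2}*a_{t/2}+\norm{a_t}_1^2\,a_t,\qquad\norm{\kappa_t}_1\leq C(1+t)^{-3/2}. \]
In particular $\kappa:=\ind_{\{0\}}+\int_0^\infty\kappa_t\,dt$ satisfies $\norm\kappa_1\leq C$. By Lemma \ref{lemma:comparison} and \eqref{eq:bonds},
\[ \abs{S_tH_\Lambda(\eta^{xy})-S_tH_\Lambda(\eta)}\leq(\ind_\Lambda*a_t)(x)+Cn^2\int_0^t(1+s)^{-1/2}(\ind_\Lambda*\kappa_{t-s}*p_s)(x)\,ds. \]
The integral of the right hand side over $t\in[0,T]$ is at most $Cn^2(\ind_\Lambda*\kappa*G)(x)$, where
\[ G:=\int_0^Tg_t\,dt,\qquad g_t:=a_t+(1+t)^{-1/2}p_t. \]
By Young's inequality the sum in the lemma is therefore at most $Cn^6\norm G_2^2$. Finally, $\norm{g_t}_1\leq C(1+t)^{-1/2}$ and $\norm{g_t}_\infty\leq C(1+t)^{-(d+1)/2}$, so
\[ \norm G_2^2\leq2\int_0^T\norm{g_t}_\infty\int_0^t\norm{g_s}_1\,ds\,dt\leq C\int_0^T(1+t)^{-d/2}\,dt.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exclusion}]
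The family $f_t:=\lambda H_\Lambda\ind_{t\leq T}$ is regular with $r\equiv\abs\lambda$. By duality, a flip at $x$ changes $u_t$ by at most $\abs\lambda\int_0^T\bP(x\in\Lambda_s)\,ds$, which is summable in $x$. Continuous functions with summable flip differences form an algebra, which lies in $\dom(A)$ and on which \eqref{eq:exclusion} is valid \cite[Section I.3]{Liggett}. So Theorem \ref{thm:main} applies, with $Q_t=0$ for $t\geq T$ and
\[ Q_t(\eta)=\frac1{2d}\sum_{\{x,y\}}\Big(e^{\Phi_t(\eta^{xy},\eta)}-1-\Phi_t(\eta^{xy},\eta)\Big). \]
By Lemma \ref{lemma:gradient}, $\sum_{\{x,y\}}\Phi_t(\eta^{xy},\eta)^2\leq\lambda^2\beta^2$ for all $t$ and $\eta$, where $\beta^2:=Cn^6\alpha(T)$, and we may take $\beta\geq1$.

If $\abs\lambda\beta\leq1$, then $e^z-1-z\leq z^2$ for $\abs z\leq1$ gives $Q_t\leq\lambda^2\beta^2$. Theorem \ref{thm:main} with $\mu=\nu=\delta_\eta$ yields $\log\bE_\eta e^{F-\bE_\eta F}\leq\lambda^2\beta^2T$. If $\abs\lambda\beta>1$, the same bound is trivial, because $F-\bE_\eta F\leq\abs\lambda T\leq\lambda^2\beta^2T$.
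\end{proof}

\end{document}
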